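# Recognizability of morphisms: the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Béal, Perrin and Restivo proved that every morphism σ is recognizable on its shift X(σ) for aperiodic points. We prove a quantitative version for all morphisms, including erasing and non-primitive ones. Suppose σ has d letters and images of length at most M. If a window does not determine the desubstitution at its centre, then, apart from margins of length 6dM^{d+1}, it lies in one of at most d exceptional periodic orbits. In particular the constant of recognizability, whenever it is finite, is at most 6dM^{d+1}. The previous general bound, for primitive morphisms, was doubly exponential in d² log M. The exponent d+1 is optimal for every d ≥ 2.

## 1. Introduction

### Definitions

For a morphism σ: A\* → A′\* put |σ| = max_a |σ(a)| and ‖σ‖ = Σ_a |σ(a)|. Let S denote the shift. A *σ-representation* of a bi-infinite word y is a pair (x,k), with x ∈ A^ℤ, such that σ(x) is bi-infinite and y = S^kσ(x). It is *centered* if 0 ≤ k < |σ(x₀)|, and it is *in X* if x ∈ X. The morphism is *recognizable on X* if every point has at most one centered representation in X.

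Given a centered representation, each letter y_q is letter number i_q of a block σ(x_{j_q}), where j₀ = 0 and i₀ = k. The *mark* of the representation at q is the triple

(x_{j_q}, i_q, w_q),

where w_q consists of the letters of x strictly between the positions j_{q−1} and j_q. The word w_q records erased letters, so for non-erasing σ the mark at 0 is just (x₀,k). The mark at q determines y_q, and the sequence of all marks determines (x,k).

Now let σ: A\* → A\*, with d = |A| and M = |σ|. The shift X(σ) consists of the points each of whose factors occurs in some σ^j(a). The morphism is *aperiodic* if X(σ) has no periodic point.

The *constant of recognizability* rec(σ) is the least L with the following property: if y and y′ agree on [−L,L], then any centered representations of y and y′ in X(σ) have the same mark at 0.

Let Y_j be the set of points having a σ^j-representation in the full shift. These sets decrease with j. They all contain X(σ), because every point of X(σ) has a σ-representation in X(σ) [BPR, §5].

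### Previous results

Mossé [Mo] proved that primitive aperiodic morphisms are recognizable on X(σ). After extensions in [BKM] and [BSTY], Béal, Perrin and Restivo [BPR] proved that, for every morphism, an aperiodic point has at most one centered representation in X(σ). With Steiner [BPRS], they showed that a sequence of morphisms of alphabet rank d fails to be recognizable for aperiodic points at no more than d−2 levels. Walton [W] proved a geometric version without minimality. It is also known that σ is recognizable on X(σ) exactly when no periodic point of X(σ) contains a growing letter [BPR2]; see also [KS]. These results do not bound the window needed to desubstitute.

The best general bound I know is that of Durand and Leroy [DL]. For a primitive aperiodic morphism with a fixed point, their constant, which differs from rec(σ) by at most M, is at most

$$2M^{\,6d^2+6dM^{28d^2}}+M^d .$$

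Cabezas and Leroy [CL] adapted this method to multidimensional constant-shape substitutions. For binary morphisms of constant length, Klouda and Medková [KM] obtained a bound O(M³).

### New results

**Theorem 1.** *Let σ: A\* → A\* be any morphism, and put R = 6‖σ^{d+1}‖ ≤ 6dM^{d+1}. Let Z be the set of points having at least two centered σ-representations in Y_d.*

*(a) Z consists of at most d periodic orbits. Every point of Z lies in X(σ), and all its representations in Y_d are in X(σ).*

*(b) Let (x,k) and (x′,k′) be centered representations in Y_d of points y and y′, with different marks at 0. Suppose y and y′ agree on [−ℓ−R, ℓ+R], where ℓ ≥ 0. Then some z ∈ Z has two centered representations in X(σ) whose marks on [−ℓ,ℓ] are those of (x,k) and (x′,k′). In particular y and z agree on [−ℓ,ℓ].*

Part (a) contains the main theorem of [BPR]. It also says that enlarging X(σ) to Y_d creates no new ambiguity, even at periodic points. Part (b) gives an explicit radius at every point outside Z: once y_{[−ℓ,ℓ]} does not occur in Z, another R letters on each side determine the mark at 0.

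If σ is recognizable on X(σ), then Z is empty by (a). Thus (b) gives the following.

**Corollary 2.** *If σ is recognizable on X(σ), for example if σ is aperiodic, then σ is recognizable on Y_d and*

$$\operatorname{rec}(\sigma)\le 6\|\sigma^{d+1}\|\le 6dM^{d+1}.$$

Both the exponent d+1 and the depth d are best possible.

**Theorem 3.** *For every d ≥ 2 and every even M ≥ 4, there is a primitive aperiodic morphism σ on d letters, of constant length M, which is not recognizable on Y_{d−1} and satisfies*

$$\operatorname{rec}(\sigma)\ge \tfrac14(M-2)M^d-\tfrac12M .$$

So for each fixed d ≥ 2, the largest finite constant of recognizability among morphisms with |σ| ≤ M is Θ(M^{d+1}). The upper and lower bounds differ by a factor O(d).

Section 7 gives a quantitative counterpart of the theorem of [BPRS] for sequences of morphisms.

### Method

As in [ER], [BPR] and [BPRS], we simplify the morphism until a rank stops decreasing. We use the cycle rank of a labelled graph in place of the size of an alphabet. For graphs of minimal rank, a dimension count shows that ambiguity forces periodicity, with margins linear in the size of the graph. It also bounds the number of ambiguous orbits by the rank.

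If the simplification takes n steps and ends at rank r, then n+r ≤ d. An ambiguity that survives r+1 further steps must come from X(σ). This accounts for the exponent n+r+1 ≤ d+1.

## 2. Preliminaries

We use the following standard fact about composition.

**(C)** Centered (ψ∘φ)-representations of y correspond bijectively to pairs formed by a centered ψ-representation (x′,k′) of y and a centered φ-representation (x,k) of x′. The composite representation has sequence x.

Indeed, a position in ψ(φ(x₀)) amounts to a position in φ(x₀) together with a position in the ψ-image of the letter found there.

### Graphs

A *graph* is a finite directed multigraph with a base vertex and with edges labelled by letters, connected when orientations are ignored. An edge e goes from s(e) to t(e). Paths are directed. The *rank* of Γ = (V,E) is rk Γ = |E| − |V| + 1.

Graph morphisms preserve base vertices, orientations and labels. A *quotient* is the image of a graph under a surjective graph morphism. We call Γ **tight** if no quotient of Γ has smaller rank.

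For a morphism of words φ, the graph φΓ is obtained by replacing each edge labelled a with a path labelled φ(a). If φ(a) is empty, the edge is *erased*: it is deleted and its endpoints are identified. This operation respects composition, graph morphisms and quotients. We have rk φΓ ≤ rk Γ, with equality exactly when the erased edges form an undirected forest.

Let B be the graph with one vertex and one loop for each letter. Every point with a φ-representation labels a path in every quotient of φB. Such a quotient has at most ‖φ‖ edges. If it has an edge, it has at most ‖φ‖ vertices.

### Lifting paths

Suppose rk φΓ = rk Γ. Let ξ be a bi-infinite path in Γ with label x. Since the erased edges form a forest, φ(x) is bi-infinite. For 0 ≤ k < |φ(x₀)|, the pair (ξ,k) defines a bi-infinite path in φΓ with label S^kφ(x). We call such paths *liftable*.

In a forest there is at most one path between two given vertices. This gives the following.

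**(L)** Two consecutive edges of a liftable path determine the edges of ξ they come from and all the erased edges of ξ between them. Hence a liftable path determines (ξ,k), and if it is periodic then so is ξ. A bi-infinite path is liftable if each of its subpaths of length two occurs in a liftable path.

### Subgroups

Let F be the free group on A. Let H(Γ) ≤ F be the group of labels of closed walks at the base vertex, where an edge crossed backwards contributes the inverse of its label. A graph is *folded* if distinct edges with the same label have distinct origins and distinct ends. We use these standard facts [St].

- rank H(Γ) ≤ rk Γ, with equality if Γ is folded.
- H(σΓ) = σ(H(Γ)).
- If H(Γ) ≤ L, there is a unique based morphism from Γ to the (possibly infinite) Schreier graph of L. Its image is folded, and the group of the image is a free factor of L.
- A folded graph embeds in the Schreier graph of its own group.

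A finitely generated subgroup K ≤ F is *compressed* if every subgroup of F containing K has rank at least rank K.

**Theorem J** (Jaikin-Zapirain [J, Corollary 1.2]). *If K is compressed and L ≤ F is finitely generated, then rank(K∩L) ≤ rank L.*

For completeness, the appendix contains a proof.

## 3. Ambiguity in tight graphs

Throughout this section Γ = (V,E) is a tight graph with ν vertices. Extend s and t to linear maps ℚ^E → ℚ^V. For two paths π, π′ with the same index set and the same label, write

f_i = π_i − π′_i ∈ ℚ^E, z_i = s(f_i), z_{i+1} = t(f_i).

Let U⁺ be the span of the differences of first edges, over all pairs of equally labelled paths of length ν+1. Define U⁻ in the same way using last edges.

**Lemma 4.** *The map s is injective on U⁺, and t is injective on U⁻.*

*Proof.* Let 𝓔 be any set of pairs (e,e′) of equally labelled edges, and let U be the span of the differences e−e′. For each pair identify e with e′, s(e) with s(e′), and t(e) with t(e′). The resulting quotient has |E| − dim U edges and |V| − dim(sU+tU) vertices. Tightness gives

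dim U ≤ dim(sU+tU). (1)

We now choose 𝓔. Take two equally labelled paths indexed by 0,…,ν. The vectors z₁,…,z_ν have coordinate sum zero, so they lie in a space of dimension ν−1. Hence some z_q, with 1 ≤ q ≤ ν, lies in the span of z₁,…,z_{q−1}. Put the pairs (π_i,π′_i) with 0 ≤ i < q into 𝓔. Do this for every such pair of paths.

Then U ⊇ U⁺ and tU ⊆ sU. By (1), dim U ≤ dim sU, so s is injective on U. The statement about t is symmetric. ∎

Two equally labelled nonempty paths are *twins* if they can be extended by ν edges on each side so that their labels remain equal. For twins, every f_i lies in U⁺∩U⁻. For a nonempty word w, let D_w ⊆ ℚ^V be the span of the differences of the origins of twins labelled w.

**Lemma 5.**

*(i) Two paths of length h+ν with the same origin and the same label have the same first h edges.*

*(ii) For distinct twins, all the vectors f_i and z_i are nonzero.*

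*(iii) For each h ≥ 1, the sum of the spaces D_w over the words of length h is direct.*

*(iv) Two distinct bi-infinite paths with the same label are periodic, and they are never at the same vertex at the same time.*

*Proof.* (i) For each of the first h indices, f_i ∈ U⁺. So z_i = 0 implies f_i = 0, which implies z_{i+1} = 0.

(ii) By Lemma 4, the conditions z_i = 0, f_i = 0 and z_{i+1} = 0 are equivalent.

(iii) Let U_w ⊆ U⁺∩U⁻ be spanned by the differences of first edges of twins labelled w. Then D_w = sU_w. Since s is injective on U⁺, it suffices to show that Σ_w g_w = 0, with g_w ∈ U_w, forces every g_w to vanish.

For h = 1, the g_w have disjoint supports. For h > 1, restricting to the edges labelled a gives Σ_v g_{av} = 0, where v ranges over the words of length h−1. Deleting the first edges of twins leaves twins, so t(g_{av}) ∈ D_v. By induction each t(g_{av}) is zero. Lemma 4 then gives g_{av} = 0.

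(iv) By (ii), all f_i and z_i are nonzero. In particular f_i determines the ordered pair (π_i,π′_i). By Lemma 4, f_i = f_j holds if and only if f_{i+1} = f_{j+1}. The f_i take finitely many values, so the sequence (f_i) is periodic. ∎

We need a finite form of the Morse–Hedlund theorem.

**Lemma 6.** *Let a word indexed by [a,b), with b−a > 2K, have at most K distinct factors of length K. Then its restriction to [a+K, b−K) has a period at most K.*

*Proof.* For 0 ≤ h ≤ K, let c(h) count the distinct factors of length h that start in [a,b−K]. This function is nondecreasing, c(0) = 1, and c(K) ≤ K. So c(h) = c(h+1) for some h < K. At these starting positions, the factor of length h therefore determines the factor of length h+1.

Two positions i < j in [a,a+K] carry the same factor of length h. By induction on q ≥ 0, the factors of length h+1 at i+q and j+q are equal as long as j+q ≤ b−K. Thus j−i is a period on [i,b−K]. ∎

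**Proposition 7.** *Let π and π′ be equally labelled paths indexed by [−ℓ−6ν, ℓ+6ν], with (π_{−1},π₀) ≠ (π′_{−1},π′₀). Then on [−ℓ−2ν, ℓ+2ν] they coincide with two bi-infinite paths that have the same label and periods at most 2ν. Every subpath of length two of these periodic paths occurs in π or π′.*

*Proof.* The restrictions to [−ℓ−5ν, ℓ+5ν] are distinct twins, so z_i ≠ 0 on this interval.

Consider a subpath of π of length 2ν that starts at i and is contained in [−ℓ−4ν, ℓ+4ν]. By Lemma 5(i), it is determined by the vertex s(π_i) and the label w on [i,i+3ν). This vertex lies in the support of z_i ∈ D_w.

The space D_w has a basis consisting of differences of two vertices. So at most 2 dim D_w vertices occur in the supports of its elements. By Lemma 5(iii), the number of distinct subpaths under consideration is at most

Σ_{|w|=3ν} 2 dim D_w ≤ 2ν.

By Lemma 6, π has a period at most 2ν on [−ℓ−2ν, ℓ+2ν]. The same holds for π′. Extend both restrictions periodically. The interval has more than 4ν positions, so this creates no new pair of consecutive edges.

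The labels of the two extensions have periods at most 2ν and agree on more than 4ν consecutive positions. They are therefore equal, by the theorem of Fine and Wilf [FW]. ∎

The next statement bounds the number of ambiguities by the rank. It is close in spirit to results on dependent subgroups of free groups [LW].

**Proposition 8.** *Let (π^j, π′^j), for j in a finite set J, be pairs of distinct bi-infinite paths, the two paths of each pair having the same label. Suppose that for i ≠ j, no shift of π^j equals π^i or π′^i. Then |J| ≤ rk Γ.*

*Proof.* All the paths are periodic by Lemma 5(iv). Summing the edges over a least period assigns to each shift orbit of paths a vector in the cycle space of Γ, which has dimension rk Γ. We show by induction on |J| that these vectors span a space of dimension at least |J|. We may assume J is nonempty.

Let P be the finite set of all shifts of the given paths. For each label y of a path in P, let P_y be the set of paths in P labelled y, and put

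V_y = {s(π₀) : π ∈ P_y}.

By Lemma 5(iv), the map P_y → V_y is a bijection.

Form the bipartite graph that joins each label y to the elements of V_y. We claim that it is a forest. Choose h so that the words y_{[0,h)} are distinct, which is possible because the labels are periodic. A cycle y₁,p₁,…,y_q,p_q would give a relation Σ_i (p_i − p_{i−1}) = 0, with indices modulo q. Its terms are nonzero and belong to spaces D_w for distinct words w of length h. This contradicts Lemma 5(iii).

Root a component of the forest at a label, and choose a label y farthest from the root in that component. All elements of V_y, with at most one exception, belong to no other V_{y′}. Call these vertices *private*. A private vertex is visited by exactly one orbit of P.

Let J₀ be the nonempty set of indices j for which the label of π^j is a shift of y. The orbits that meet P_y are those of the pairs indexed by J₀. There are two cases.

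- For every j ∈ J₀, the path π′^j is a shift of π^j. Then |J₀| orbits meet P_y, and each meets it at least twice.
- For some i ∈ J₀, the path π′^i is not a shift of π^i. By hypothesis it is not a shift of any π^j. Then at least |J₀|+1 orbits meet P_y.

In both cases at least |J₀| of these orbits visit a private vertex. Each of them uses an edge that no other orbit of P uses. Their vectors are therefore linearly independent modulo the vectors of the pairs indexed by J∖J₀. The induction hypothesis for J∖J₀ finishes the proof. ∎

## 4. An invariant tight graph

**Proposition 9.** *For every morphism σ: A\* → A\* there are integers n, r ≥ 0 with n+r ≤ d, and a quotient Γ of σⁿB, such that:*

*(i) there is a graph morphism σΓ → Γ;*

*(ii) for every j ≥ 0, the graph σ^jΓ is tight and has rank r.*

*Proof.* We construct folded quotients Γ_i of σ^iB, together with graph morphisms σΓ_i → Γ_i, such that K_i = H(Γ_i) is compressed and has rank at most d−i. The graph morphism implies σ(K_i) ≤ K_i. Start with Γ₀ = B.

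Given Γ_i, let L be a subgroup of least rank containing σ(K_i). If rank L ≥ rank K_i, stop. Otherwise, by Theorem J, we may replace L by L∩K_i, so we may assume L ≤ K_i.

Let Γ_{i+1} be the image of σΓ_i in the Schreier graph of L. It is a folded quotient of σ^{i+1}B. Its group is a free factor of L containing σ(K_i), so it equals L by minimality. This group is compressed, and its rank is smaller than that of K_i.

Consider the projection from the Schreier graph of L to that of K_i. It sends Γ_{i+1} into Γ_i, by uniqueness of the based morphism from σΓ_i. So we obtain graph morphisms σΓ_{i+1} → σΓ_i → Γ_{i+1}, as required.

The construction stops at some n ≤ d. Put Γ = Γ_n, K = K_n and r = rank K = rk Γ ≤ d−n. By the stopping rule,

every subgroup containing σ(K) has rank at least r. (2)

In particular σ(K) has rank r. Finitely generated free groups are Hopfian, so σ is injective on K. As σ(K) ≤ K, all powers of σ are injective on K.

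We show by induction that σ^j(K) is compressed. This holds for j = 0. Let L be a finitely generated subgroup containing σ^{j+1}(K). Then L∩σ^j(K) = σ^j(L′) for a subgroup L′ with σ(K) ≤ L′ ≤ K. By (2) and Theorem J,

r ≤ rank L′ = rank(L∩σ^j(K)) ≤ rank L.

This completes the induction.

Finally, the group of any quotient of σ^jΓ contains σ^j(K), so the quotient has rank at least r. Since rk σ^jΓ ≤ r, this proves (ii). ∎

## 5. Proof of Theorem 1

Fix n, r and Γ as in Proposition 9, and put

m = d+1−n ≥ r+1.

Property (L) applies to every σ^jΓ. Let Y be the set of labels of bi-infinite paths in Γ. Then Y_n ⊆ Y, and σ maps Y into Y. Let W be the set of shifts of points of σ^{m−1}(Y). Since n+m−1 = d, we have

X(σ) ⊆ Y_d ⊆ W ⊆ Y.

**Proposition 10.** *If y has two distinct centered σ-representations (x,k) and (x′,k′) in W, then x, x′ and y are periodic points of X(σ).*

*Proof.* By (L), the two representations give distinct paths labelled y in the tight graph σΓ. By Lemma 5(iv) and (L), the points x, x′ and y are periodic.

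Shifting y induces a bijection on centered representations and preserves the orbits of their sequences. Since y ∈ Y, we may therefore assume that σ^m(y₀) is nonempty.

The morphism σ acts on the set of shift orbits in Y. Call an orbit O *cyclic* if σ^p(O) = O for some p ≥ 1. The image of a cyclic orbit is cyclic. Let O₀, O₁ and O′₁ be the orbits of y, x and x′.

*Step 1: O₁ and O′₁ are cyclic.* By symmetry, it suffices to get a contradiction when O₁ is not cyclic.

Since x, x′ ∈ W, there are orbits O_j and O′_j in Y, for 2 ≤ j ≤ m, with

σ(O_j) = O_{j−1} and σ(O′_j) = O′_{j−1}.

If O′₁ is cyclic, choose all the O′_j in its cycle. None of O₁,…,O_m is cyclic. We claim that

O_j ≠ O_i and O_j ≠ O′_i for all distinct i, j ∈ {1,…,m}. (3)

An equality O_j = O_i would make this orbit cyclic. If O′₁ is cyclic, so would an equality O_j = O′_i. Suppose then that O′₁ is not cyclic and that O_j = O′_i. If j > i, applying σ^i gives

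O_{j−i} = O₀ = σ^{j−i}(O_{j−i}),

so O_{j−i} is cyclic. If j < i, the same argument shows that O′_{i−j}, and hence O′₁, is cyclic. Both conclusions are false, which proves (3).

Fix j ∈ {1,…,m}. Using (C), compose the following three centered representations:

- the σ^{m−j}-representation (y,0) of σ^{m−j}(y);
- the σ-representation (x,k) of y;
- a σ^{j−1}-representation of x in O_j.

Do the same with (x′,k′) and O′_j. This gives two distinct centered σ^m-representations of the point σ^{m−j}(y), one in O_j and one in O′_j. They define distinct liftable paths π^j and π′^j in σ^mΓ with the same label.

By (L) and (3), these m pairs satisfy the hypothesis of Proposition 8. The graph σ^mΓ is tight of rank r, so m ≤ r. This contradicts m ≥ r+1.

*Step 2: the orbits lie in X(σ).* Choose p ≥ 1 such that σ^p fixes both O₁ and O′₁. Then O₁ = σ^{p−1}(O₀) = O′₁.

Let O₁ be the orbit of v^∞, with v primitive, and write σ(v) = u^h with u primitive. There are |σ(v)| pairs (x″,k″) with x″ ∈ O₁ and 0 ≤ k″ < |σ(x″₀)|. They represent all |u| points of O₀, and two of them represent the same point. Hence h ≥ 2.

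The word σ^p(v) is conjugate to v^g for some g ≥ 1. It is also an h-th power, so g ≥ 2. For every N, the word σ^{pN}(v) is conjugate to v^{g^N}. Thus, for some letter a of v, the words σ^{pN}(a) are factors of v^∞ of unbounded length.

Every factor of v^∞ occurs in one of these words, so O₁ ⊆ X(σ). Applying σ gives O₀ ⊆ X(σ). ∎

**Proof of Theorem 1(a).** Since Y_d ⊆ W, Proposition 10 gives everything except the number of orbits. Given finitely many orbits in Z, choose a point in each. Each chosen point labels two distinct paths in σΓ. Paths belonging to different choices are not shifts of one another. Proposition 8 bounds the number of orbits by r ≤ d. ∎

**Proof of Theorem 1(b).** Since x, x′ ∈ W, fact (C) extends the two given representations to centered σ^m-representations in Y. These define liftable paths π and π′ in σ^mΓ, labelled y and y′. The graph σ^mΓ is a tight quotient of σ^{d+1}B. Its number ν of vertices therefore satisfies 6ν ≤ R.

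Conversely, by (L) and (C), every liftable path in σ^mΓ determines a centered σ-representation in W of its label. The mark of this representation at q depends only on the edges at q−1 and q. Indeed, by (L) these two edges determine the finite subpath of Γ that covers them, and their positions in its σ^m-image. Applying σ^{m−1} to the label of that subpath gives all the letters that occur in the mark.

The marks at 0 differ, so (π_{−1},π₀) ≠ (π′_{−1},π′₀). Proposition 7 gives two periodic paths with a common label z, which agree with π and π′ on [−ℓ−1,ℓ]. They are liftable by (L).

Thus z has two centered σ-representations in W with the required marks on [−ℓ,ℓ]. They are distinct, since their marks at 0 differ. By Proposition 10 they are in X(σ) ⊆ Y_d, and so z ∈ Z. ∎

## 6. Proof of Theorem 3

Write M = 2h. On the letters a₁,…,a_d define

σ(a₁) = (a₁a_d^{h−1})², σ(a_i) = a_{i−1}^M for 2 ≤ i ≤ d.

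For d = 2, morphisms of this shape appear in [KM].

The incidence graph of σ is strongly connected and has a loop at a₁, so σ is primitive. Hence X(σ) is minimal, and every factor of every σ^j(a_i) occurs in it.

The last letters of the words σ(a_i) are distinct, and both a₁a₁ and a_da₁ occur in X(σ). So each word σ^j(a₁) occurs after two different letters. This is impossible in a single periodic orbit once j is large. By minimality, σ is aperiodic.

The point a₁^∞ = σ^{d−1}(a_d^∞) lies in Y_{d−1}. Its image has the two centered representations (a₁^∞,0) and (a₁^∞,h). Thus σ is not recognizable on Y_{d−1}.

Put N = (h−1)M^{d−1}, an even number. The word a₁^N = σ^{d−1}(a_d^{h−1}) occurs in X(σ). Choose x ∈ X(σ) with x_{[−N/2,N/2)} = a₁^N. Then y = σ(x) has period h on [−MN/2, MN/2). So y and S^h y agree on [−L,L], where L = MN/2 − h − 1.

Their centered representations (x,0) and (x,h) have different marks at 0. Therefore

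rec(σ) ≥ MN/2 − h = (M−2)M^d/4 − M/2. ∎

## 7. Sequences of morphisms

Proposition 7 also gives a quantitative counterpart of the bound d−2 in [BPRS].

**Theorem 11.** *Let σ_j: A_{j+1}\* → A_j\*, for 0 ≤ j < N, be arbitrary morphisms, and let d = |A_N| ≥ 2. Put φ_j = σ_j∘⋯∘σ_{N−1} and φ_N = id. For all but at most d−2 indices j < N, the following holds.*

*Let (x,k) and (x′,k′) be centered σ_j-representations of y and y′ with different marks at 0, where x and x′ have φ_{j+1}-representations. If y and y′ agree on [−ℓ−6‖φ_j‖, ℓ+6‖φ_j‖], then y_{[−ℓ,ℓ]} has a period at most 2‖φ_j‖.*

*Proof.* Let B be the one-vertex graph on A_N, and let ρ_j be the least rank of a quotient of φ_jB. If Γ realizes ρ_{j+1}, then σ_jΓ is a quotient of φ_jB. Hence

ρ_j ≤ rk σ_jΓ ≤ ρ_{j+1} ≤ d.

If ρ_j = ρ_{j+1}, then σ_jΓ is tight and has the same rank as Γ. The two representations give liftable paths in σ_jΓ, which differ at −1 or 0 by (L). Proposition 7 gives the conclusion.

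If ρ_j ≤ 1, then y labels a bi-infinite path in a graph of rank at most one with at most ‖φ_j‖ edges. This path runs around the unique cycle, and the conclusion holds again.

The remaining indices satisfy 2 ≤ ρ_j < ρ_{j+1} ≤ d. There are at most d−2 of them. ∎

## Appendix: a proof of Theorem J

The theorem is due to Jaikin-Zapirain. The argument below uses the sheaves, maximal excess and Galois covers of Friedman [Fr].

A *sheaf* P on a graph assigns a finite-dimensional 𝔽₂-space to each vertex and each edge. It also assigns linear maps s and t from each edge space to the spaces at its two endpoints. Subsheaves, quotients and tensor products are taken space by space. Let δ(P) be the total dimension of the edge spaces minus that of the vertex spaces. This quantity is additive in exact sequences.

Call P *nonpositive* if δ(U) ≤ 0 for every subsheaf U. Call it *negative* if δ(U) < 0 for every nonzero subsheaf U. Both properties pass to subsheaves and finite direct sums. The maps of a negative sheaf are injective, because a nonzero vector in a kernel would generate a subsheaf with δ ≥ 0.

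Since δ(U+U′) + δ(U∩U′) = δ(U) + δ(U′), there is a largest subsheaf U(P) maximizing δ. The sheaf P/U(P) is negative, and every quotient of U(P) has δ ≥ 0.

**Claim.** *Let P and P′ be sheaves on B, and suppose the maps of P′ are injective. If P is negative, or nonpositive, then P⊗P′ has the same property.*

*Proof.* By enlarging the edge spaces of P′, we may assume that they all equal its vertex space, that s is the identity, and that t is an automorphism g_a on the loop a. Let G be the finite group generated by the g_a. Pull back to the Cayley graph of G, with edges g → g_a g. Pulling back multiplies δ by |G|.

Let P̃ be the pullback of P. The subsheaf U(P̃) is invariant under right translation by G, so it is the pullback of a subsheaf of P. Hence P̃ has the same property as P.

The pullback of P′ is isomorphic to a constant sheaf, using the automorphism g at the vertex g and at the edges leaving it. The pullback of P⊗P′ is therefore a direct sum of copies of P̃. Pulling back subsheaves of P⊗P′ proves the claim. ∎

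For a labelled graph Γ, let [Γ] be the sheaf on B whose spaces have as bases the vertices of Γ and its edges of each label. Then δ([Γ]) = rk Γ − 1. Let ε: [Γ] → [B] be the natural map.

Choose a folded graph Γ with H(Γ) = K. Put N = ker ε, U = U(N) and Q = [Γ]/U. The diagonal map on basis elements defines a sheaf morphism D: [Γ] → Q⊗Q.

Both (ε⊗1)D and (1⊗ε)D equal the quotient map onto Q. Hence D(U) ⊆ (N/U)⊗(N/U), which is negative by the claim. But D(U) is a quotient of U, so δ(D(U)) ≥ 0. Therefore D(U) = 0.

It follows that, in each space of [Γ], the annihilator of U is an algebra of 𝔽₂-valued functions on the basis, and contains the constants. Such an algebra consists of the functions that are constant on the classes of a partition. These partitions are compatible with s and t, because U is a subsheaf. Thus Q = [Γ′] for a quotient Γ′ of Γ. Since K is compressed,

δ(U) = rk Γ − rk Γ′ ≤ 0.

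So N is nonpositive.

Finally, choose a folded graph Δ with H(Δ) = L. The maps of [Δ] are injective, so N⊗[Δ] is nonpositive by the claim. Let Λ be the based component of the labelled product Γ×Δ, and let Λ′ be its image in Δ. Then H(Λ) = K∩L, and the kernel of [Λ] → [Λ′] is a subsheaf of N⊗[Δ]. Hence

rank(K∩L) = rk Λ ≤ rk Λ′ ≤ rk Δ = rank L. ∎
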